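\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathsf d}
\newcommand{\zz}{\mathsf z}
\newcommand{\Os}{\mathbf O}
\newcommand{\ep}{\varepsilon}
\newcommand{\py}{\partial_y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\parindent=0pt

\title[1D quasilinear wave--Klein--Gordon systems]
{Global existence and modified scattering for 1D quasilinear wave--Klein--Gordon systems with strong coupling}
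\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small-data global existence for a general class of Lagrangian wave--Klein--Gordon systems on the line. The nonlinearities are quadratic and quasilinear, and the Klein--Gordon fields act as sources for the waves through terms that need not be null forms. The Klein--Gordon fields decay at the linear rate $t^{-1/2}$. For one such field, or under rotational symmetry, we obtain modified scattering: the massive field acquires a logarithmic phase and the wave acquires a self-similar profile. The class contains the one-dimensional Klein--Gordon--Zakharov system and the stability problem for totally geodesic wave maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model problem and main results}

We study wave fields $w\in\R^{d_0}$ and Klein--Gordon fields $v\in\R^d$ of unit mass on $\R^{1+1}$ whose interaction comes from an action principle. Put $u=(w,v)$ and
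\[
X=(X_w,X_v)=u_t+u_x,\qquad Y=(Y_w,Y_v)=u_t-u_x .
\]
The Lagrangian is
\[
\mathcal L=\tfrac12\bigl(|u_t|^2-|u_x|^2-|v|^2\bigr)+\cN(v,X,Y),
\]
where $\cN$ is smooth and vanishes to third order at the origin. The field equations are
\begin{equation}\label{eq:main}
\begin{aligned}
w_{tt}-w_{xx}&=-(\partial_t+\partial_x)\cN_{X_w}-(\partial_t-\partial_x)\cN_{Y_w},\\
v_{tt}-v_{xx}+v&=-(\partial_t+\partial_x)\cN_{X_v}-(\partial_t-\partial_x)\cN_{Y_v}+\cN_v .
\end{aligned}
\end{equation}
This system is quadratic and quasilinear. It is also \emph{strongly coupled}: the wave equations contain sources built from $v$ alone. We assume that, near the origin,
\begin{gather}
\cN(v,X,Y)=\cN_0(X_w,Y_w)+O(|v|^2+|X_v|^2+|Y_v|^2),\tag{H1}\label{H1}\\
\cN(v,0,Y)=O(|v|^2+|Y_v|^3),\qquad \cN(v,X,0)=O(|v|^2+|X_v|^3).\tag{H2}\label{H2}
\end{gather}
By \eqref{H1}, the waves alone do not create the massive fields. Condition \eqref{H2} is a null condition. It makes the travelling waves $(w,v)=(f(t\mp x),0)$ exact solutions. It does not restrict terms that are cubic in $(v,\partial v)$, or terms of the form $v^iv^j\partial w$. The data are
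\begin{equation}\label{eq:data}
(w,w_t)|_{t=2}=(w_0,w_1),\qquad (v,v_t)|_{t=2}=(v_0,v_1).
\end{equation}

\begin{theorem}\label{thm:global}
There is an integer $N$ with the following property. For every $\cN$ satisfying \eqref{H1} and \eqref{H2} there is $\ep_0>0$ such that, if $\partial_xw_0,w_1,v_0,v_1$ are smooth, are supported in $[-1,1]$, and satisfy
\[
\|v_0\|_{H^{N+2}}+\|(\partial_xw_0,w_1,v_1)\|_{H^{N+1}}\le\ep\le\ep_0,
\]
then \eqref{eq:main}--\eqref{eq:data} has a unique smooth solution on $[2,\infty)\times\R$. It obeys
\[
|v|+|\partial v|\lesssim\ep t^{-1/2},\qquad
|\partial w|\lesssim\ep\bigl(1+|t-|x||\bigr)^{-1}.
\]
\end{theorem}

To describe the asymptotics, write $t=\tau\cosh y$ and $x=\tau\sinh y$.

\begin{theorem}\label{thm:asymp}
Suppose in addition that $d=1$, or that $\cN$ is invariant under the action of $O(d)$ on $v$. There are real functions $\beta_1,\beta_2,\gamma$ of $y$, determined by $\cN$, with the following property. For every solution in Theorem~\ref{thm:global} there are bounded functions $W_\pm$ and a function $a_\infty\colon\R\to\mathbb C^d$ such that, for $\tau\ge2$ and $|x|\le t-1$,
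\begin{align*}
v&=\tau^{-1/2}\re\bigl(e^{i\tau+\mathsf M(y)\log\tau}a_\infty(y)\bigr)+O(\ep t^{-1/2}\tau^{-1/6}),\\
w&=W_+(t+x)+W_-(t-x)+\int_{-\infty}^y\gamma|a_\infty|^2\,dy'+O(\ep\tau^{-1/6}).
\end{align*}
Here $\mathsf M=i\beta_1|a_\infty|^2I+\beta_2\im(a_\infty\bar a_\infty^{\mathsf T})$ is skew-Hermitian.
\end{theorem}

\begin{remark}[Examples]\label{rem:ex}
(a) For $\cN=-w_x|v|^2/\sqrt2$ and $\rho=\sqrt2w_x$, the system is the Klein--Gordon--Zakharov system
\[
v_{tt}-v_{xx}+v=-\rho v,\qquad \rho_{tt}-\rho_{xx}=\partial_x^2|v|^2 .
\]
Both theorems apply to small smooth compactly supported data with $\int\rho_t\,dx=0$. The logarithmic phase is nontrivial; see Remark~\ref{rem:kgz}.

(b) Consider wave maps from $\R^{1+1}$ into a target with metric $f(v)d\theta^2+g_{ij}(v)dv^idv^j$, where $g(0)=I$ and $f=1+|v|^2+O(|v|^3)$. Perturbations $\theta=x+w$ of the totally geodesic map $(\theta,v)=(x,0)$ solve \eqref{eq:main} with
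\[
2\cN=(f-1)(X_wY_w-2w_x)-(f-1-|v|^2)+(g_{ij}-\delta_{ij})X_v^iY_v^j .
\]
The hypotheses hold. They also hold for $\theta=t+w$ when $f=1-|v|^2+O(|v|^3)$. This covers hyperbolic spaces and spheres.

(c) A quasilinear example is $\cN=w_x(v_t^2-v_x^2)+v_x^3+w_t(w_t^2-w_x^2)$.
\end{remark}

\begin{remark}[The hypotheses]
The Lagrangian structure cannot simply be dropped, since small solutions of $v_{tt}-v_{xx}+v=v_t^2v_x$ can blow up \cite{KT}.

When $d_0=1$, the part of \eqref{H2} that concerns $\cN_0$ is necessary. If $\cN_0(0,\cdot)$ does not vanish near $0$, then the speed of right-moving simple waves with $v=0$ is not constant near the origin. Arbitrarily small compactly supported simple waves then break in finite time.

Condition \eqref{H1} excludes a resonance between one massive and two massless waves, which we do not treat.
\end{remark}

\subsection{Relevant results}

In three dimensions, small-data global existence for wave--Klein--Gordon systems goes back to Georgiev \cite{Geo}; see also \cite{Kat,LM,IP}. In two dimensions, Stingo \cite{Sti} and Ifrim--Stingo \cite{IS} studied quasilinear systems with strong coupling. Dong--Ma--Yuan \cite{DMY} treated semilinear null forms, and Duan--Ma \cite{DM} treated strong couplings in divergence form. Scattering for the Klein--Gordon--Zakharov system is due to Ozawa--Tsutaya--Tsutsumi \cite{OTT} in three dimensions and to Dong--Ma \cite{DoM} and Dong--Guo--Li \cite{DGL} in two. Totally geodesic wave maps were shown to be stable by Abbrescia--Chen \cite{AC} in dimensions at least three, and by Dong--Wyatt \cite{DW} in dimension two.

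In one dimension the two uncoupled problems are understood. Delort \cite{De} proved global existence and modified scattering for a quasilinear Klein--Gordon equation under a null condition; see also \cite{LS}. Luli--Yang--Yu \cite{LYY} and Zha \cite{Zha} proved global existence for semilinear and quasilinear wave systems under the null condition. Much less is known for coupled systems. Ma \cite{Ma} treated a cubic model, and Mart\'inez \cite{Mar} obtained local decay for the Klein--Gordon--Zakharov system.

The starting point of this paper is the work of Zhao \cite{Zhao}. She proved global existence for a semilinear quadratic system in which both equations are driven by $w_tv_x-w_xv_t$. There $w=0$ is invariant, so the Klein--Gordon field is not a source for the wave. Her system is not of the form \eqref{eq:main}. To our knowledge, Theorem~\ref{thm:global} is the first global result for quadratic quasilinear wave--Klein--Gordon systems in one dimension, and Theorem~\ref{thm:asymp} gives the first asymptotics for a strongly coupled one.

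\subsection{Main difficulties and proof strategy}

As in \cite{Zhao}, we write a first-order system on the hyperbolas $\tau=\text{const}$, commute only with the boost $\py$, and recover decay from ordinary differential equations along rays and characteristics. The ray method goes back to \cite{Kla,De}. These equations lose derivatives. By interpolation, the loss is harmless once the energy of order $N$ grows at most like $\tau^A$ with $A$ \emph{independent of $N$}. There are three obstacles to such a bound.

First, the principal part has oscillating matrix coefficients of size $\tau^{-1/2}$, so the standard energy estimate gives $\exp(C\ep\sqrt\tau)$. We use normal forms \cite{Sha} in the form of modified energies \cite{HITW,HIT}. For systems these usually lose a derivative, because the coefficient matrices do not commute. The Hamiltonian structure provides a second exact symmetrizer \eqref{eq:T}. It cancels the leading interaction of waves that travel in the same direction. The remaining corrections gain a derivative.

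Second, the wave--Klein--Gordon interaction is resonant at zero wave frequency. We add to the energy a localized norm that weights a wave of frequency $\kappa$ by $|\kappa|^{-1/2}$. With this weight, a normal form in two steps closes.

Third, the waves do not decay along the light cone, where they change the mass by $O(\ep)$. We keep this change inside the energy, in the spirit of \cite{DGL}. Its commutator with $\py^N$ is controlled by an energy for $v$ with weight close to $\cosh^Ny$.

At low order, the source in the wave equation is critical. We subtract the stationary response to it, which is the self-similar profile in Theorem~\ref{thm:asymp}.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:system} derives the Hamiltonian and characteristic forms of the equations. Section~\ref{sec:boot} states the bootstrap assumptions and derives the amplitude equation. Section~\ref{sec:top} proves the top-order estimate, and Section~\ref{sec:close} proves the two theorems.

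\section{Preliminaries}\label{sec:pre}
\subsection{Hyperbolic coordinates}
We set
\[
s=\log\tau,\quad c=\cosh y,\quad \xi=t+x=\tau e^y,\quad \eta=t-x=\tau e^{-y},\quad \sigma=\tau^{-1}u_y .
\]
Then $X=e^{-y}(u_\tau+\sigma)$ and $Y=e^{y}(u_\tau-\sigma)$. The fields $D_\pm=\partial_s\pm\py$ satisfy $D_+=\xi(\partial_t+\partial_x)$ and $D_-=\eta(\partial_t-\partial_x)$.

We use the standard local theory of symmetrizable hyperbolic systems \cite{Kato,Hor}. For small $\ep$ it gives a solution on $2\le t\le3$ for which $(v,\partial u)$ is $O(\ep)$ in $C^N$. By finite propagation speed, $(v,\partial u)$ is supported in $\{\xi,\eta\ge1\}$ as long as the solution is smooth. All pointwise estimates below refer to this region, where $c\le\tau$. It meets the hyperbola $\tau=2$ in the arc $|y|\le\log2$, which lies in $t\le5/2$. It therefore suffices to solve for $\tau\ge2$.

We write $\|\cdot\|$ and $\langle f,g\rangle=\int f\cdot\bar g\,dy$ for the norm and inner product of $L^2(\R_y)$. The symbol $O_2(M)$ denotes a function with $L^2$ norm $\lesssim M$. Fourier multipliers in $y$ are identified with their symbols in the frequency $k$. We put
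\[
\kappa=k/\tau,\qquad \dd=\tau^{-1}\py=i\kappa,\qquad \Lambda=(1+\kappa^2)^{1/2}.
\]
Implicit constants may depend on $\cN$ and $N$. An \emph{absolute} constant depends on neither.

\subsection{Interpolation and commutator inequalities}
\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item On an interval $I$ of length $h$, let $M_j=\max_{i\le j}h^i\|\py^if\|_{L^\infty(I)}$. If $j_0<j<j_1$ and $\frac{j-j_0}{j_1-j_0}\le\vartheta\le1$, then $M_j\lesssim M_{j_0}^{1-\vartheta}M_{j_1}^\vartheta$.
\item If $\Theta\ge1$ and $|\Theta_y|\le\Theta$, then $\|\Theta^{N-j}\py^jf\|\lesssim\|\Theta^Nf\|^{1-j/N}\|f\|_{H^N}^{j/N}$ for $0\le j\le N$.
\item For $L\ge1$ and $|r|\le1$, with $C$ absolute,
\[
\|(L^2+k^2)^{r/2}(fg)\|\le C(\|f\|_\infty+L^{-1}\|f_y\|_\infty)\|(L^2+k^2)^{r/2}g\|.
\]
\item If $q$ is Lipschitz and $f\in H^2$, then $\|[q(\kappa),f]g\|\lesssim\tau^{-1}\operatorname{Lip}(q)\|f_y\|_{H^1}\|g\|$.
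\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the usual interpolation of $C^j$ norms, rescaled. For (ii), interpolate on unit intervals and sum with H\"older's inequality. Part (iii) is clear for $r=0,1$, and the rest follows by interpolation and duality. Part (iv) follows from Young's inequality and $\|k\hat f\|_{L^1}\lesssim\|f_y\|_{H^1}$.
\end{proof}

\section{The coupled system in hyperbolic coordinates}\label{sec:system}
\subsection{The Hamiltonian form}
Let $\pi=\partial\mathcal L/\partial u_\tau$, and set
\[
U=(U_w,U_v),\quad U_w=(\pi_w,\sigma_w),\quad U_v=(v,\pi_v,\sigma_v),\quad
\zeta=(\zeta_w,\zeta_v)=(cU_w,c^3U_v).
\]
Let $J$ exchange $\pi$ and $\sigma$ and annihilate $v$, and let $\Pi=J^2$. Let $J_0$ send $(v,\pi_v)$ to $(\pi_v,-v)$ and annihilate the other components. The operator $\cD=J\dd+J_0$ is skew-adjoint.

A function of $(y,\zeta)$ is \emph{admissible} if it is smooth for $y\in\R$ and small $\zeta$, and it is bounded there together with all its derivatives. A function of $y$ is \emph{of size $c^r$} if it and all its derivatives are $O(c^r)$.

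\begin{lemma}\label{lem:ham}
For small $\zeta$, the Hamiltonian $\cH=\pi\cdot u_\tau-\mathcal L$ has the form
\begin{equation}\label{eq:H}
\cH=\tfrac12|U|^2+c^{-2}h_0(y,\zeta_w)+c^{-6}h_1(y,\zeta),
\end{equation}
where $h_0=O(|\zeta_w|^3)$ and $h_1=O(|\zeta||\zeta_v|^2)$ are admissible. System \eqref{eq:main} becomes
\begin{equation}\label{eq:U}
U_\tau=\cD\,\nabla\cH(y,U)-\tau^{-1}\Pi U,\qquad \sigma_v=\dd v .
\end{equation}
\end{lemma}
\begin{proof}
$\bullet$ \emph{The Lagrangian.} Define $\tilde\zeta$ like $\zeta$, with $u_\tau$ in place of $\pi$. Since $e^{\pm y}/c$ are admissible, $(X_w,Y_w)$ and $c^2(v,X_v,Y_v)$ are linear in $\tilde\zeta$ with admissible coefficients. Expand $\cN$ in $(v,X_v,Y_v)$.

By \eqref{H2}, $\cN_0$ is a sum of smooth multiples of products $X_w^iY_w^j$. Each product is $c^{-2}$ times a quadratic form in $\tilde\zeta_w$. By \eqref{H1} there is no term of order one.

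At order two, the products $vv$ and $X_vY_v$ carry no exponential factor. By \eqref{H2}, the coefficients of $Y_vY_v$ and $vY_v$ are multiples of $X_w$. The factor $e^{-y}/c$ in $X_w$ compensates their factors $e^{2y}$ and $e^y$. The terms $X_vX_v$ and $vX_v$ are symmetric to these. The cubic Taylor remainder carries the factor $c^{-6}$. Hence
\[
\cN=c^{-2}\tilde h_0(y,\tilde\zeta_w)+c^{-6}\tilde h_1(y,\tilde\zeta),
\]
where $\tilde h_0,\tilde h_1$ have the properties claimed for $h_0,h_1$.

$\bullet$ \emph{The Legendre transform.} With $\partial$ denoting the relevant partial derivatives in $\tilde\zeta$, we have
\[
c\pi_w=cw_\tau+\partial\tilde h_0+c^{-4}\partial\tilde h_1,\qquad
c^3\pi_v=c^3v_\tau+\partial\tilde h_1 .
\]
Regard $c^{-4}$ as a parameter in $[0,1]$. The inverse function theorem shows that $\tilde\zeta=\zeta+O(|\zeta|^2)$ is admissible, that $\tilde\zeta_v=O(|\zeta_v|)$, and that $\tilde\zeta_w$ is a function of $(y,\zeta_w)$ plus $c^{-4}$ times an admissible $O(|\zeta_v|^2)$ term. Now \eqref{eq:H} follows from $\cH=\frac12|U|^2-\frac12|\cN_{u_\tau}|^2-\cN$.

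$\bullet$ \emph{The equations.} The action is $\int\mathcal L\,\tau\,d\tau\,dy$. Its critical points satisfy $u_\tau=\cH_\pi$, $(\tau\sigma)_\tau=\py\cH_\pi$ and $(\tau\pi)_\tau=\py\cH_\sigma-\tau\cH_u$. This is \eqref{eq:U}.
\end{proof}

We write $\cH_0=\cH|_{U_v=0}$ and $\cK=\cH-\cH_0$. For small $\zeta$ we have $\cH\approx|U|^2$ and $\cK\approx|U_v|^2$. The Hessian $S=\nabla^2\cH$ equals $I+O(|\zeta|)$ and symmetrizes \eqref{eq:U}.

\subsection{The characteristic form of the wave equations}
Set
\[
P=\tau U_w,\qquad p_\pm=\tau(\partial_{\pi_w}\cH_0\pm\sigma_w).
\]
Then $p_+-p_-=2w_y$. Moreover $c\tau^{-1}(p_+,p_-)=\cG(y,\zeta_w)$, where $\cG$ is admissible, vanishes at $\zeta_w=0$, and has the invertible linear part $(\pi,\sigma)\mapsto(\pi+\sigma,\pi-\sigma)$.

\begin{lemma}\label{lem:char}
There are bilinear maps $\Gamma_1,\Gamma_2$, with admissible coefficients depending on $(y,\zeta_w)$, such that
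\begin{gather}
D_\mp p_\pm=\Omega+\bigl[\partial_\zeta\cG\,J\py(\tau\nabla_{U_w}\cK)\bigr]_\pm,\label{eq:char}\\
\Omega=\eta^{-1}\Gamma_1\bigl(p_+,(\py+1)p_-\bigr)+\xi^{-1}\Gamma_2\bigl(p_-,(\py-1)p_+\bigr).\label{eq:Omega}
\end{gather}
\end{lemma}
\begin{proof}
First let $v=0$. Then $p_\pm=D_\pm w$, $X_w=p_+/\xi$ and $Y_w=p_-/\eta$. Put $\Omega=D_+D_-w=D_\mp p_\pm$. Multiplying the wave equation by $\tau^2$ gives
\begin{multline*}
(I+\cN_{XY}+\cN_{YX}+e^{-2y}\cN_{XX}+e^{2y}\cN_{YY})\Omega\\
=2e^{2y}\cN_{YY}(\py+1)p_--2e^{-2y}\cN_{XX}(\py-1)p_+,
\end{multline*}
where only derivatives of $\cN_0$ occur. By \eqref{H2}, $\cN_{YY}$ is a multiple of $X_w$ and $\cN_{XX}$ is a multiple of $Y_w$. Since $e^{2y}=\xi/\eta$, we obtain \eqref{eq:Omega}.

This computation is an algebraic identity in $(P,P_y)$, once $P_s$ is replaced by $J\py(\tau\nabla\cH_0)$. For general $v$, equation \eqref{eq:U} adds $J\py(\tau\nabla_{U_w}\cK)$ to $P_s$. The chain rule gives \eqref{eq:char}.
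\end{proof}

\section{Bootstrap estimates}\label{sec:boot}
\subsection{Bootstrap assumptions and pointwise bounds}
Let $A\ge1$ be the absolute constant of Proposition~\ref{prop:top}, and let $\vartheta=1/(40A+40)$. Fix an even integer $N$ that is large in terms of $A$, and put
\begin{gather*}
n=\tfrac N2+2,\qquad \delta=\tfrac1{20N^2},\qquad \lambda=\tau^{1/(10N)}=\tau^{2N\delta},\\
\Theta=\lambda c^{1-1/(10N)},\qquad \varrho_\pm=(1+e^{\pm y})^{-1}.
\end{gather*}
On the support of the solution, $c\le\Theta\le\tau$. Let $\alpha_0=2$, and let $\alpha_j=1$ for $j\ge1$. Take constants $1\le C_2\le C_1$ and write
\[
\ep_1=C_1\ep,\qquad \ep_2=C_2\ep,\qquad \ep_*=\ep_1^{1-\vartheta}\ep_2^{\vartheta}.
\]
We assume that $\ep_1$ is small and that, for $2\le\tau\le\tau^*$ and $0\le j\le n$,
\begin{gather}
|\py^jU_v|\le\ep_1\tau^{-1/2+j\delta}c^{\,j-n-20},\label{B1}\\
|\py^jp_+|\le\ep_1\xi^{j\delta}\varrho_+^{\alpha_j},\qquad
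|\py^jp_-|\le\ep_1\eta^{j\delta}\varrho_-^{\alpha_j},\label{B2}\\
\|U\|_{H^N}+\|\Theta^NU_v\|\le\ep_2\tau^A.\label{B3}
\end{gather}
Implicit constants will not depend on $C_1$, $C_2$ or $\tau^*$.

\begin{lemma}\label{lem:point}
For $j\le n$,
\begin{equation}\label{eq:zeta}
|\py^jP|\lesssim\ep_1\tau^{j\delta},\quad
|\py^j\zeta_w|\lesssim\ep_1(c/\tau)^{1-j\delta},\quad
|\py^j\zeta_v|\lesssim\ep_1\tau^{-1/2+j\delta}c^{-17}.
\end{equation}
For $j\le n+4$,
\begin{equation}\label{eq:interp}
|\py^jU_v|\lesssim\ep_*\tau^{-1/2+1/20}c^{\,j-n-100},\qquad
|\py^jP|\lesssim\ep_1\tau^{1/20}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{B2}, $|\py^jp_\pm|\lesssim\ep_1(\tau/c)^{j\delta}$. Inverting $\cG$ gives the bounds for $\zeta_w$ and $P$ in \eqref{eq:zeta}. The bound for $\zeta_v$ follows from \eqref{B1}.

Apply Lemma~\ref{lem:tools}(i) to $U_v$ on an interval of length $1/c$. By \eqref{B1}, $M_n\lesssim\ep_1\lambda\tau^{-1/2}c^{-n-20}$. By \eqref{B3}, Lemma~\ref{lem:tools}(ii) and Sobolev embedding, $M_{N-1}\lesssim\ep_2\tau^Ac^{1-N}$. For large $N$ we have $\vartheta(N-n-21)\ge80$ and $\lambda\le\tau^{1/40}$, and the first bound in \eqref{eq:interp} follows. For $P$, use unit intervals, on which $M_n\lesssim\ep_1\lambda$ and $M_{N-1}\lesssim\ep_2\tau^{A+1}$.
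\end{proof}

\subsection{The amplitude of the Klein--Gordon fields}
Let $z=\tau^{1/2}(v-i\pi_v)$. We call $r$ a \emph{remainder} if
\[
|\py^jr|\lesssim\ep_*\tau^{-1/3}c^{\,j-n-20}\qquad(j\le n+2).
\]
We use the following rule. Take a product of $\tau^{-1/2}$, a function of size $c^{50}$, an admissible function, and a bounded number of factors $z,\bar z,P$, each carrying at most two $y$-derivatives. If at least one factor comes from $z$ or $\bar z$, the product is a remainder. Indeed, after $n+2$ further derivatives, at most one factor has order above $n$. Apply \eqref{eq:interp} to that factor and to one factor $z$, and apply \eqref{B1} and \eqref{eq:zeta} to the others. The total loss is at most $\lambda\tau^{1/10}\le\tau^{1/6}$.

\begin{lemma}\label{lem:amp}
There are polynomials $g_2,g_3$ in $(z,\bar z,P)$ such that
\[
a=e^{-i\tau}(z+\tau^{-1/2}g_2+\tau^{-1}g_3)
\]
satisfies
\begin{equation}\label{eq:a}
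a_s=i\mathsf B(y,P)a+2i\partial_{\bar a}\mathsf H(y,a)+r .
\end{equation}
The matrix $\mathsf B$ is Hermitian and linear in $P$, with coefficients of size $c$. The form $\mathsf H$ is real, quartic and invariant under $a\mapsto e^{i\theta}a$, with coefficients of size $c^6$. The functions $r$, $z-e^{i\tau}a$ and $\tau^{1/2}\sigma_v$ are remainders. For $j\le n$,
\begin{equation}\label{eq:abounds}
c^{\,n+20-j}|\py^ja|+c^{19}|\py^ja_s|+\tau^{1/2}c^{19}|\py^j(z-e^{i\tau}a)|\lesssim\ep_1\tau^{j\delta}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:U},
\[
z_\tau=2i\partial_{\bar z}(\tau\cK)+\frac{\bar z}{2\tau}-i\tau^{-1/2}\py\cH_{\sigma_v}.
\]
We have $\sigma_v=\tau^{-3/2}\py\re z$ and $\zeta_w=cP/\tau$. Expanding $h_1$ and using the rule above gives
\[
z_\tau=2i\partial_{\bar z}\bigl[\tfrac12|z|^2+\tau^{-1/2}H_3+\tau^{-1}(H_4+P\cdot H_2)\bigr]+\frac{\bar z}{2\tau}+\frac{r}{\tau}.
\]
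Here $H_2,H_3,H_4$ are real forms in $(z,\bar z)$ of degrees $2,3,4$, with coefficients of size $c,c^3,c^6$.

Freeze $y$, $P$ and the parameter $\tau^{-1/2}$, and put the Hamiltonian in brackets into Birkhoff normal form to second order in this parameter. All frequencies equal $1$, so $H_3$ is removed completely. At the next order only the average over $z\mapsto e^{i\theta}z$ remains, and it has the form $\mathsf H+\frac12\bar z\cdot\mathsf Bz$.

We truncate the normalizing transformation at second order. Then $g_2$ is quadratic in $z$ with coefficients of size $c^3$. The polynomial $g_3$ is the sum of a cubic form in $z$ with coefficients of size $c^6$ and a bilinear form in $(P,z)$ with coefficients of size $c$. We also add $\bar z/(4i)$ to $g_3$, which removes $\bar z/(2\tau)$.

The errors come from the truncation, from differentiating the powers of $\tau$, and from $P_\tau=\tau^{-1}J\py(\tau\nabla_{U_w}\cH)$. After multiplication by $\tau$, each is covered by the rule. This proves \eqref{eq:a}. The bounds \eqref{eq:abounds} follow from \eqref{B1}, \eqref{eq:zeta} and \eqref{eq:a}.
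\end{proof}

\section{The top-order energy estimate}\label{sec:top}
This section proves the following bound.

\begin{proposition}\label{prop:top}
There is an absolute constant $A$ such that, if $\ep_1$ is small enough,
\[
\|U\|_{H^N}+\|\Theta^NU_v\|\lesssim\ep\tau^A\qquad(2\le\tau\le\tau^*).
\]
\end{proposition}

Assumption \eqref{B3} enters the proof only through \eqref{eq:abounds}, so the choice of $A$ is not circular.

\subsection{Energy norms}
Write $Z^j=\py^jU$, $Z=Z^N$, $\hat Z^j=c^{-1}Z^j$ and $\hat Z=\hat Z^N$. In this section a prime denotes the $(\pi,\sigma)$ part of a vector or matrix. Define
\begin{equation}\label{eq:T}
T=\tfrac12\bigl(S'-S'JS'JS'\bigr)=\tfrac12S'\bigl(I-(JS')^2\bigr).
\end{equation}
Both $T$ and $TJS'$ are symmetric, and $T=O(\ep_1)$. Introduce the multipliers
\[
\mu=\tau^{-1}(\lambda^2+k^2)^{1/2},\qquad m=\mu^{-1/2}\Lambda^{-1}.
\]
With a small constant $\nu=\nu(N)$ to be fixed below, the energy is
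\[
\cE^2=\langle SZ,Z\rangle+\langle TZ',Z'\rangle+\|m\hat Z_w\|^2+\nu^2\!\int\Theta^{2N}\cK\,dy+\tau^4\!\int\cH\,dy .
\]
It controls $\|U\|_{H^N}$, $\tau^2\|U\|$, $\nu\|\Theta^NU_v\|$ and $\|\mu^{-1/2}\hat Z_w\|$. Unless stated otherwise, implicit constants may depend on $\nu$.

\begin{lemma}\label{lem:lower}
For $j<N$,
\[
\lambda^{10}\|Z^j\|+\|\Theta Z_v^j\|\lesssim\cE,\qquad
\|\hat Z^j_w\|+\tau^{-1}\|\mu^{-1}\hat Z_w\|\lesssim\tau^{-1/2}\lambda^{-5}\cE .
\]
\end{lemma}
\begin{proof}
Splitting at $|k|=\lambda^{10}=\tau^{1/N}$ gives $\|Z^j\|\le\lambda^{-10}\|Z\|+\tau\|U\|$. The weighted bound is Lemma~\ref{lem:tools}(ii).

Let $G=\|c^{-1}U_w\|_{H^{N-1}}\approx\sum_{j<N}\|\hat Z_w^j\|$. Then $\py^N(c^{-1}U_w)=\hat Z_w+O_2(G)$. For $M\ge1$ and $|k|\ge M\lambda^{10}$ we have $|k|^{-1}\lesssim\tau^{-1/2}\lambda^{-5}\mu^{-1/2}$. Hence
\[
G\le C\tau^{-1/2}\lambda^{-5}\|\mu^{-1/2}\hat Z_w\|+CM^{-1}G+C_M\tau\|U\| .
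\]
A large $M$ absorbs the middle term. Finally, use $\hat Z_w=(\py+\tanh y)\hat Z^{N-1}_w$ and $\mu^{-1}\le\tau/\max(1,|k|)$.
\end{proof}

\subsection{Nonlinear estimates}
A \emph{coefficient} is a complex function $b(\tau,y)$, compactly supported in $y$, with
\[
\|b\|_\infty\lesssim\ep_1,\qquad \|b_y\|_{H^1}+\|b_s\|_\infty\lesssim\ep_1\lambda .
\]
Products of coefficients are coefficients, by the tame product estimate. The symbol $\Os$ stands for any matrix $\tau^{-1/2}(e^{i\tau}b_++e^{-i\tau}b_-)$ such that the entries of $b_\pm$ are coefficients and the wave--wave block is zero. Put $\cF=\nabla\cH-U$.

\begin{lemma}\label{lem:coef}
\begin{enumerate}
\item We have $|\partial_\tau\zeta_w|\lesssim\ep_1/\tau$, $|S_y|\lesssim\ep_1$, and
\[
S-I=c^{-2}\Os+O(\ep_1c/\tau),\qquad S_\tau=c^{-2}\Os+O(\ep_1/\tau).
\]
\item We have $T=c^{-2}\Os+O(\ep_1/\tau)$ and $T_\tau=-\frac12(S'_\tau+JS'_\tau J)+O(\ep_1/\tau)$.
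\item For $j\le N+1$,
\[
\py^j\cF=(S-I)Z^j+\sum_{i<j}B_{ji}Z^i,\qquad B_{ji}=\lambda c^{-2}\Os+O(\ep_1\Theta/\tau).
\]
In the two mixed blocks of $B_{ji}$ the error is $O(\ep_1\lambda/\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[\,\cdot\,\cdot\,]$ denote a bilinear expression with admissible coefficients. By \eqref{eq:H},
\begin{equation}\label{eq:F}
\cF_w=c^{-1}[\zeta_w\zeta_w]+c^{-5}[\zeta_v\zeta_v],\qquad
\cF_v=c^{-3}[\zeta_w\zeta_v]+c^{-3}[\zeta_v\zeta_v],
\end{equation}
and the first bracket does not depend on $\zeta_v$. Put
\[
U^\circ=\tau^{-1/2}\bigl(\re(e^{i\tau}a),-\im(e^{i\tau}a),0\bigr).
\]
By \eqref{eq:abounds} and $\sigma_v=\dd v$,
\begin{equation}\label{eq:Ucirc}
|\py^l(U_v-U^\circ)|\lesssim\ep_1\tau^{-1+l\delta}c^{-19}\qquad(l<n).
\end{equation}
Also, $c^5a$ and $\lambda^{-1}c^5\py^la$ are coefficients for $l\le N/2=n-2$.

$\bullet$ \emph{Proof of \emph{(i)}.} Equations \eqref{eq:U} and \eqref{eq:zeta} give $|\partial_\tau\zeta_w|\lesssim\ep_1/\tau$ and
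\[
\partial_\tau\zeta_v=J_0\zeta_v+O(\ep_1\tau^{-1}c^{-16}).
\]
The entries of $S-I$ are admissible and vanish at $\zeta=0$. The wave--wave block has no term linear in $\zeta_v$. Expand in $\zeta$ and use \eqref{eq:Ucirc} together with $|\zeta||\zeta_v|\lesssim\ep_1^2\tau^{-1}c^{-16}$. This gives (i). With $S^w=\nabla^2\cH(y,U_w,0)$, it also gives $S-S^w=c^{-2}\Os+O(\ep_1/\tau)$.

$\bullet$ \emph{Proof of \emph{(ii)}.} The matrix $T$ is a polynomial in $S'$, and its differential at $I$ is $\dot S\mapsto-\frac12(\dot S+J\dot SJ)$. By (i), both $|S-I||S-S^w|$ and $|S-I||S_\tau|$ are $O(\ep_1/\tau)$. It remains to show that $T=O(\ep_1/\tau)$ when $S$ is replaced by $S^w$.

The block $(S^w)'$ is a smooth function of the small matrices $\cN_{XY}$, $e^{-2y}\cN_{XX}$ and $e^{2y}\cN_{YY}$. These are evaluated at $v=X_v=Y_v=0$, $X_w=p_+/\xi$, $Y_w=p_-/\eta$. Suppose that the last two matrices vanish. Then the principal part of the linearized equation is $(I+\cN_{XY}+\cN_{YX})(\partial_\tau^2-\dd^2)$. Thus $J(S^w)'$ is conjugate to $J$, and $T=0$. In general, \eqref{H2} and \eqref{B2} give
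\[
e^{2y}|\cN_{YY}|\lesssim e^{2y}|X_w|=\tau^{-1}e^y|p_+|\lesssim\ep_1/\tau,
\]
and $e^{-2y}\cN_{XX}$ obeys the same bound.

$\bullet$ \emph{Proof of \emph{(iii)}.} Differentiate \eqref{eq:F}. In each term, single out a factor of highest order and express it through the $Z^i$. The powers of $c$ in \eqref{eq:F} compensate those in the definition of $\zeta$. At least one other factor $\py^l\zeta$ remains, and each such factor has $l\le N/2$.

By \eqref{eq:zeta}, the resulting matrix is $O(\ep_1\Theta/\tau)$ if the remaining factors include a $\zeta_w$, or two $\zeta_v$. It is $O(\ep_1\lambda/\tau)$ if they include a $\zeta_v$ and any second factor. In the mixed blocks a factor $\zeta_v$ always remains.

If only one factor $\py^l\zeta_v$ remains, freeze the admissible function at $\zeta=0$ and use \eqref{eq:Ucirc}. This gives $\lambda c^{-2}\Os+O(\ep_1\lambda/\tau)$. By \eqref{eq:F}, this case does not occur in the wave--wave block.
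\end{proof}

Let $R=\py^N\cF-(S-I)Z$ and $f^j=c^{-1}\py^j\cF$. Differentiating \eqref{eq:U} gives
\begin{align}
Z_\tau&=\cD(SZ+R)-\tau^{-1}\Pi Z,\label{eq:Z}\\
\hat Z^j_\tau&=\cD(\hat Z^j+f^j)+\tau^{-1}\tanh y\,J(\hat Z^j+f^j)-\tau^{-1}\Pi\hat Z^j.\label{eq:Zhat}
\end{align}
Lemma~\ref{lem:coef}(iii) with $j=N+1$ shows that $\|R_y\|\lesssim\ep_1\cE$. Combining Lemmas~\ref{lem:lower} and~\ref{lem:coef}, we obtain
\begin{align}
\cD R&=\lambda c^{-2}\sum_{i<N}J_0\Os Z^i_v+O_2(\ep_1\tau^{-1}\cE),\label{eq:DR}\\
f^N&=\Os\hat Z+\lambda\sum_{i<N}\Os\hat Z_v^i+O_2(\ep_1\tau^{-1}\cE),\label{eq:fN}\\
\|f^N\|+\lambda\|\Lambda f^j\|&\lesssim\ep_1\tau^{-1/2}\cE\qquad(j<N).\label{eq:fbound}
\end{align}
The weight $\Theta^N$ in the energy is needed for the terms $O(\ep_1\Theta/\tau)Z^i_v$ in \eqref{eq:DR}. The multiplier $m$ is needed for the terms $\lambda\Os\hat Z^i_w$.

\subsection{The energy inequality}
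\begin{lemma}\label{lem:energy}
There is an absolute constant $A_0$ such that, for a suitable $\nu$ and small $\ep_1$,
\[
\frac{d}{d\tau}\cE^2\le A_0\tau^{-1}\cE^2+\re\sum\mathcal T .
\]
The sum is finite. Each term has the form $\mathcal T=\tau^{-1/2}e^{\pm i\tau}\langle b\phi_1,\phi_2\rangle$, where $b$ is a coefficient, $\phi_2$ is a component of $\hat Z_v$, and one of the following holds.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\phi_1$ is a component of $\hat Z$, and $\phi_1$ or $\phi_2$ is a component of $c^{-1}\py^Nv$.
\item $\phi_1$ is a component of $c^{-1}\py^N(\pi\pm\sigma)$, and $\phi_2$ is a component of $c^{-1}\py^N(\pi_v\mp\sigma_v)$.
\item $\phi_1$ is a component of $\lambda\hat Z^j_v$ with $j<N$.
\item $\phi_1$ is a component of $m^2\dd\hat Z_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We call a term \emph{acceptable} if it is $O(\ep_1\tau^{-1}\cE^2)$.

$\bullet$ \emph{The first two terms of $\cE^2$.} Since $\cD$ is skew-adjoint,
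\[
\frac d{d\tau}\langle SZ,Z\rangle=\langle S_\tau Z,Z\rangle+2\langle\cD R,SZ\rangle-2\tau^{-1}\langle\Pi Z,SZ\rangle .
\]
The last term is nonpositive up to an acceptable error. By \eqref{eq:DR} and $c^{-2}|S-I|\lesssim\tau^{-1/2}$, the middle term gives terms of type (c) and acceptable ones.

Next, $\dd\py^Nv=\py^N\sigma_v$, so \eqref{eq:Z} can be written as
\[
Z'_\tau=JS'\dd Z'+(J_0Z)'+(\cD R)'+O\bigl((|S-I|+\tau^{-1})|Z|\bigr).
\]
Insert this into the derivative of $\langle TZ',Z'\rangle$. The matrix $TJS'$ is symmetric, so the first term is acceptable after integration by parts. The vector $(J_0Z)'$ involves only $\py^Nv$, so the second term gives type (a) and acceptable terms. The last two terms are acceptable, because $|T||S-I|\lesssim\ep_1/\tau$ and $|T|\lesssim\ep_1\tau^{-1/2}$.

There remains $\langle S_\tau Z,Z\rangle+\langle T_\tau Z',Z'\rangle$. Up to acceptable errors, its part involving $\py^Nv$ is of type (a), and its other part is
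\[
\tfrac12\langle(S'_\tau-JS'_\tau J)Z',Z'\rangle .
\]
This matrix anticommutes with $J$. It therefore pairs $\pi+\sigma$ only with $\pi-\sigma$, which gives type (b). No wave--wave term occurs, by the definition of $\Os$.

$\bullet$ \emph{The localized wave norm.} We use \eqref{eq:Zhat}, the bounds $|\tau\partial_\tau m|\le2m$ and $m\le\tau^{1/2}$, and Lemma~\ref{lem:tools}(iii) for the factor $\tanh y$. With $C$ absolute, and up to acceptable terms,
\[
\frac d{d\tau}\|m\hat Z_w\|^2\le C\tau^{-1}\cE^2-2\langle Jf^N_w,m^2\dd\hat Z_w\rangle .
\]
Insert \eqref{eq:fN}. Its first term gives type (d). Its last term is acceptable since $m^2|\kappa|\le1$. For $g=\lambda\Os\hat Z^i_v$ with $i<N$, Lemma~\ref{lem:lower} gives
\[
\|m\dd g\|\le\tau^{-1/2}\|g\|^{1/2}\|g_y\|^{1/2}\lesssim\ep_1\tau^{-1}\cE ,
\]
so these terms are acceptable too.

$\bullet$ \emph{The weighted Klein--Gordon energy.} By \eqref{eq:U} and $|\partial_\tau\zeta_w|\lesssim\ep_1/\tau$,
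\[
\partial_\tau\cK=\dd(\cH_{\pi_v}\cdot\cH_{\sigma_v})-\tau^{-1}|\Pi U_v|^2+O(\ep_1\tau^{-1}|U_v|^2).
\]
Moreover $\cH_{\pi_v}\cdot\cH_{\sigma_v}=\pi_v\cdot\sigma_v+O(\ep_1|U_v|^2)$ and $\partial_\tau\Theta^{2N}\le\tau^{-1}\Theta^{2N}$. Since $\Theta\le\tau$, we have $\Theta^N|\sigma_v|\le\Theta^{N-1}|v_y|$. Integration by parts and Lemma~\ref{lem:tools}(ii) give
\[
\frac d{d\tau}\,\nu^2\!\int\Theta^{2N}\cK\,dy\le(1+C\nu^{1/N}+C\ep_1)\tau^{-1}\cE^2,
\]
where $C$ is independent of $\nu$. Fix $\nu$ so that $C\nu^{1/N}\le1$.

$\bullet$ \emph{The basic energy.} We have
\[
\frac d{d\tau}\int\cH\,dy=-\tau^{-1}\langle\nabla\cH,\Pi U\rangle\le C\ep_1\tau^{-1}\|U\|^2 .
\]
Finally, for small $\ep_1$ the acceptable terms add up to at most $\tau^{-1}\cE^2$.
\end{proof}

\subsection{Normal form corrections}
A term is \emph{removable} if it equals $\frac d{d\tau}\mathcal C+O(\ep_1\tau^{-1}\cE^2)$ for some $\mathcal C=O(\ep_1\cE^2)$.

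We first diagonalize the linear flow. The \emph{wave modes} are the components of $c^{-1}\py^N(\pi_w\pm\sigma_w)$, and their symbols are $\ell=\pm\kappa$. For $j\le N$, let $\varphi$ and $\psi$ be corresponding components of $c^{-1}\py^jv$ and $c^{-1}\py^j\pi_v$, both multiplied by $\lambda$ if $j<N$. The \emph{Klein--Gordon modes} of order $j$ are $\zz_\ell=\psi+i\ell\varphi$, with $\ell=\pm\Lambda$. We have
\begin{equation}\label{eq:modes}
\varphi=\sum_\ell\frac{\zz_\ell}{2i\ell},\qquad
\psi\pm\dd\varphi=\sum_\ell\frac12\Bigl(1\pm\frac\kappa\ell\Bigr)\zz_\ell .
\end{equation}
The corresponding component of $c^{-1}\py^j\sigma_v$, with the same factor $\lambda$, is $\dd\varphi+\tau^{-1}\varphi\tanh y$.

Every mode $\zz$ satisfies $\|\zz\|\lesssim\cE$ and solves an equation $\zz_\tau=i\ell\zz+F$. From \eqref{eq:Zhat}, \eqref{eq:fbound} and Lemmas~\ref{lem:tools}(iii) and~\ref{lem:lower} we obtain
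\begin{equation}\label{eq:forcing}
\begin{aligned}
\|\mu^{-1}F\|&\lesssim\tau^{-1/2}\cE&&\text{for wave modes},\\
\|\Lambda^{-1}F\|&\lesssim\tau^{-1/2}\cE&&\text{for Klein--Gordon modes of order }N,\\
\|F\|+\tau^{-1/2}\|\Lambda\zz\|&\lesssim\tau^{-1/2}\cE&&\text{for Klein--Gordon modes of lower order}.
\end{aligned}
\end{equation}
In the second case, $F$ equals $O_2(\tau^{-1}\cE)$ plus a combination of components of $f^N_v$ acted on by $1$, $\dd$ or $\Lambda$.

\begin{lemma}\label{lem:nf}
Let $b$ be a coefficient and let $\omega$ be an integer. Let $\zz$ be a Klein--Gordon mode with symbol $\ell_2$ and forcing $F$. Suppose that $h_\tau=i\ell_1h+G$, where $\ell_1\in\{\pm\kappa,\pm\Lambda\}$ and
\[
\|\Lambda h\|\lesssim\tau^{1/2}\lambda^{-5}\cE,\qquad \|G\|\lesssim\tau^{-1/2}\cE .
\]
Put $\Phi=\omega+\ell_1-\ell_2$. Then
\[
\tau^{-1/2}e^{i\omega\tau}\bigl(\langle b\,i\Phi h,\zz\rangle+\langle bh,F\rangle\bigr)
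\]
is removable. If $\|\Lambda h\|\lesssim\cE$, then the first of these two terms is removable by itself.
\end{lemma}
\begin{proof}
Differentiate $\mathcal C=\tau^{-1/2}e^{i\omega\tau}\langle bh,\zz\rangle$, which is $O(\ep_1\cE^2)$. This produces the two displayed terms and a term containing $G$. It also produces terms containing $b_\tau$, $[\ell_2,b]$ and the derivative of $\tau^{-1/2}$. By Lemma~\ref{lem:tools}(iv), the latter are
\[
O(\ep_1\lambda\tau^{-3/2}\|h\|\cE)=O(\ep_1\tau^{-1}\cE^2).
\]
The term containing $G$ obeys the same bound. For the last claim, use $|\langle bh,F\rangle|\lesssim\ep_1\|\Lambda h\|\|\Lambda^{-1}F\|$ and \eqref{eq:forcing}.
\end{proof}

\begin{lemma}\label{lem:remove}
Every term $\mathcal T$ in Lemma~\ref{lem:energy} is removable.
\end{lemma}
\begin{proof}
Expand $\phi_1$ and $\phi_2$ in modes. The multipliers in \eqref{eq:modes} are Lipschitz in $\kappa$. By Lemma~\ref{lem:tools}(iv), we may move them from the second slot to the first at an acceptable cost. We are left with terms
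\[
\tau^{-1/2}e^{i\omega\tau}\langle b\,q\zz_1,\zz_2\rangle,\qquad \omega=\pm1,
\]
where $q$ is a bounded multiplier and $\zz_2$ is a Klein--Gordon mode of order $N$. Let $\Phi=\omega+\ell_1-\ell_2$. In all cases below $|\kappa\partial_\kappa\Phi|\lesssim|\Phi|$, and each bound stated for a symbol also holds for its $\tau\partial_\tau$ derivative.

$\bullet$ \emph{Two Klein--Gordon modes.} If $\ell_1=\ell_2$ then $|\Phi|=1$, and otherwise $|\Phi|\ge\Lambda$. In case (a) we have $|q|\lesssim\Lambda^{-1}$. In case (b) we have $q=\frac14(1\pm\kappa/\ell_1)(1\mp\kappa/\ell_2)$, which equals $\frac14\Lambda^{-2}$ when $\ell_1=\ell_2$. So $|q/\Phi|\lesssim\Lambda^{-1}$ in both cases. In case (c), $q/\Phi$ is bounded and $\zz_1$ has lower order. By \eqref{eq:forcing}, the last part of Lemma~\ref{lem:nf} applies to $h=(i\Phi)^{-1}q\zz_1$ in all three cases.

$\bullet$ \emph{A wave mode and a Klein--Gordon mode: first step.} Now $\ell_1=\pm\kappa$, and $|\Phi|\gtrsim\min(1,|\kappa|)$. In cases (a) and (d) we have $|q|\lesssim\Lambda^{-1}$. In case (b),
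\[
q=\tfrac12(1-\ell_1/\ell_2)=(\omega-\Phi)/(2\ell_2).
\]
Hence $|q/\Phi|\lesssim|\kappa|^{-1}$ in all cases.

We may replace $q$ by $q\kappa^2/\mu^2$. Indeed, the difference is $O(\lambda\tau^{-1}\mu^{-1})$, which contributes an acceptable term by Lemma~\ref{lem:lower}. Set
\[
h=\frac{q\kappa^2}{i\Phi\mu^2}\,\zz_1 .
\]
This symbol is $O(\mu^{-1})$. By Lemma~\ref{lem:lower} and \eqref{eq:forcing}, $h$ satisfies the hypotheses of Lemma~\ref{lem:nf}.

Split $h$ with a smooth cutoff in $\kappa$ into parts supported in $|\kappa|\ge1/8$ and in $|\kappa|\le1/4$. The first part satisfies $\|\Lambda h\|\lesssim\cE$, so its contribution is removable. For the second part, still denoted by $h$, it remains to remove $\tau^{-1/2}e^{i\omega\tau}\langle bh,F\rangle$, where $F$ is the forcing of $\zz_2$.

$\bullet$ \emph{Second step.} Use the description of $F$ after \eqref{eq:forcing}. Move its multipliers onto $h$ and insert \eqref{eq:fN}. Since $\|\Lambda h\|\lesssim\tau^{1/2}\lambda^{-5}\cE$, the commutators and the $O_2(\tau^{-1}\cE)$ terms contribute acceptably. We are left with terms
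\[
\tau^{-1}e^{i\omega'\tau}\langle b'q'h,\phi\rangle,\qquad \omega'\in\{0,\pm2\}.
\]
Here $b'$ is a coefficient, $q'$ is bounded on $|\kappa|\le1/4$, and $\phi$ is a component of $\hat Z$ or of $\lambda\hat Z^i_v$.

If $\phi$ is a wave component, Lemma~\ref{lem:tools}(iii) with $L=\lambda$ bounds the term by
\[
\tau^{-1}\|\mu^{1/2}q'h\|\,\|\mu^{-1/2}(\bar b'\phi)\|\lesssim\ep_1\tau^{-1}\|\mu^{-1/2}\hat Z_w\|^2 .
\]
This is acceptable.

If $\phi$ is a Klein--Gordon component, expand it in modes and absorb the new multipliers into $q'$ as before. The new phase $\Phi'=\omega'\pm\kappa\pm\Lambda$ satisfies $|\Phi'|\ge1/2$ on $|\kappa|\le1/4$. The last part of Lemma~\ref{lem:nf} now applies to $\tau^{-1/2}(i\Phi')^{-1}q'h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
By Lemmas~\ref{lem:energy} and~\ref{lem:remove}, for small $\ep_1$ there is a real function $\mathcal C$ with $|\mathcal C|\le\frac12\cE^2$ and
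\[
\frac d{d\tau}(\cE^2-\mathcal C)\le(A_0+1)\tau^{-1}\cE^2\le2(A_0+1)\tau^{-1}(\cE^2-\mathcal C).
\]
Since $\cE(2)\lesssim\ep$, the claim follows with $A=A_0+1$.
\end{proof}

\section{Bootstrap improvement and global existence}\label{sec:close}
\subsection{Global existence}
\begin{proposition}\label{prop:low}
Assumptions \eqref{B1}--\eqref{B3} imply \eqref{B1} and \eqref{B2} with $\ep_1$ replaced by $C(\ep+\ep_*+\ep_1^2)$.
\end{proposition}
\begin{proof}
$\bullet$ \emph{The Klein--Gordon fields.} The matrix $\mathsf B$ is Hermitian and $\mathsf H$ is phase invariant. Hence \eqref{eq:a} gives
\begin{equation}\label{eq:mass}
\partial_s|a|^2=2\re(\bar a\cdot r),
\end{equation}
and so $|a|\lesssim(\ep+\ep_*)c^{-n-20}$.

For $1\le j\le n$, apply $\py^j$ to \eqref{eq:a}. The term $i\mathsf B\py^ja$ does not change $|\py^ja|$. In the other terms containing $\mathsf B$, the amplitude has fewer than $j$ derivatives, and its better weight in \eqref{eq:abounds} absorbs the factor $c$. Thus
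\[
\partial_s|\py^ja|\lesssim(\ep_1^2\tau^{j\delta}+\ep_*\tau^{-1/3})c^{\,j-n-20}.
\]
Integrate in $s$. Since $z-e^{i\tau}a$ and $\tau^{1/2}\sigma_v$ are remainders, this improves \eqref{B1}.

$\bullet$ \emph{The source in the wave equations.} By \eqref{eq:H} and the rule for remainders, the last term in \eqref{eq:char} equals
\[
\pm\py\bigl(Q^0_\pm(a)+\re(e^{2i\tau}Q^2_\pm(a))\bigr)
\]
plus a remainder. The components of $Q^0_\pm$ are Hermitian forms, and those of $Q^2_\pm$ are complex quadratic forms. Their coefficients have size $c$. Set
\[
\tilde p_\pm=p_\pm+Q^0_\pm(a)\mp\tau^{-1}\py\re\frac{e^{2i\tau}Q^2_\pm(a)}{2i}.
\]
The last term is a remainder. The derivative of $Q_\pm^0$ in $y$ cancels, and we obtain
\begin{equation}\label{eq:ptilde}
D_\mp\tilde p_\pm=\Omega+\partial_sQ^0_\pm(a)+r_\pm,\qquad
|\py^jr_\pm|\lesssim\ep_*\tau^{-1/3}c^{-10}\quad(j\le n).
\end{equation}
Here we used \eqref{eq:a} to estimate $a_s$ through order $n+1$. By \eqref{eq:abounds}, for $j\le n$,
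\begin{equation}\label{eq:source}
|\py^jQ_+^0(a)|+|\py^j\partial_sQ^0_+(a)|+|\py^jr_+|\lesssim(\ep_*+\ep_1^2)\,\xi^{j\delta}\varrho_+^2c^{-1}.
\end{equation}

$\bullet$ \emph{The wave self-interaction.} We claim that
\begin{equation}\label{eq:Omegabound}
|\py^j\Omega|\lesssim\ep_1^2\,\xi^{j\delta}\varrho_+^{\alpha_j}\eta^{-1/4}\qquad(j\le n).
\end{equation}
We use $\eta^{-1}\varrho_+=\tau^{-1}\varrho_-$, $\xi^{-1}\varrho_-=\tau^{-1}\varrho_+$ and $\xi,\eta\le\tau^2$. We also use $|\py^{n+1}p_\pm|\lesssim\ep_1\tau^{1/10}$, which follows from \eqref{eq:interp}.

The first term in \eqref{eq:Omega} contributes products $\eta^{-1}|\py^ip_+||\py^lp_-|$ with $i\le j$ and $i+l\le j+1$. If $l\le n$, the claim follows from \eqref{B2}. If $l=n+1$, then $i=0$, and the product is
\[
\lesssim\ep_1^2\eta^{-1}\varrho_+^2\tau^{1/10}\le\ep_1^2\tau^{-1/2}\varrho_+ .
\]
The second term contributes products $\xi^{-1}|\py^ip_-||\py^lp_+|$. These are $\lesssim\ep_1^2\tau^{-1/2}\varrho_+$, with a further factor $\varrho_+$ when $j=0$. This proves \eqref{eq:Omegabound}. The same identities give $|\Omega|\lesssim\ep_1^2\tau^{-1/2}$.

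$\bullet$ \emph{Integration along characteristics.} Integrate \eqref{eq:ptilde} for $\py^j\tilde p_+$ along the line on which $\xi$ is constant. It starts on $\tau=2$, or on $\eta=1$, where all terms vanish. Along this line $y$ decreases, so $\varrho_+$ increases. Both $\eta^{-1/4}$ and $c^{-1}$ are integrable in $s$ along it. Therefore \eqref{eq:source} and \eqref{eq:Omegabound} improve \eqref{B2} for $p_+$. The argument for $p_-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose $C_2$ so large that Proposition~\ref{prop:top} gives \eqref{B3} with $\ep_2/2$. Since $\ep_*=(C_2/C_1)^\vartheta\ep_1$, we can next choose $C_1$ large, and then $\ep_0$ small, so that Proposition~\ref{prop:low} gives \eqref{B1} and \eqref{B2} with $\ep_1/2$. We may also assume that all three bounds hold strictly at $\tau=2$. By continuity, they hold throughout the interval of existence.

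These bounds keep $\zeta$ small and keep $\|U\|_{H^N}$ bounded on bounded intervals. The symmetrizable system \eqref{eq:U} therefore has a smooth solution for all $\tau\ge2$. Together with the local solution, this solves \eqref{eq:main}--\eqref{eq:data} for all $t\ge2$.

Finally, $t=\tau c$ and $c/\tau\le(t-|x|)^{-1}$. The decay estimates follow from \eqref{eq:zeta}, because $|v|+|\partial v|\lesssim|\zeta_v|$ and $|\partial w|\lesssim|\zeta_w|+|\zeta_v|^2$.
\end{proof}

\subsection{Asymptotic behavior}
\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Under either hypothesis, $\mathsf B$ is a real multiple of the identity and $Q^0_\pm(a)=\gamma_\pm(y)|a|^2$. Moreover $\mathsf H$ is a real combination of $|a|^4$ and $|a\cdot a|^2$.

$\bullet$ \emph{The outgoing waves.} By \eqref{eq:mass} and \eqref{eq:ptilde}, $D_\mp\tilde p_\pm=O(\ep\tau^{-1/3})$. For $\xi\ge4$, the characteristic of $\tilde p_+$ starts from zero data at $\tau=\xi^{1/2}$. Hence there is a function $V_+$ with
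\[
\tilde p_+=V_+(\xi)+O(\ep\tau^{-1/3}),\qquad |\tilde p_+|+|V_+(\xi)|\lesssim\ep\xi^{-1/6}.
\]
The same holds for $\tilde p_-$, with a function $V_-(\eta)$. In particular, $p_\pm=-\gamma_\pm|a|^2+O(\ep(c/\tau)^{1/6})$.

$\bullet$ \emph{The Klein--Gordon fields.} Invert $\cG$ and insert the last formula into $\mathsf B$. Put $\mathsf L=\im(a\bar a^{\mathsf T})$, and note that $(a\cdot a)\bar a=|a|^2a-2i\mathsf La$. Then \eqref{eq:a} becomes
\[
a_s=(i\beta_1|a|^2+\beta_2\mathsf L)a+O(\ep\tau^{-1/6}c^{-20}),
\]
where $\beta_1,\beta_2$ are real and of size $c^6$.

The main term conserves both $|a|^2$ and $\mathsf L$. These quantities therefore converge as $s\to\infty$, with error $O(\ep^2\tau^{-1/6}c^{-20})$. Let $\mathsf M$ be the limit of the matrix $i\beta_1|a|^2I+\beta_2\mathsf L$. Then
\[
\partial_s(e^{-s\mathsf M}a)=O(\ep\tau^{-1/6}c^{-1}),
\]
so $e^{-s\mathsf M}a$ converges to a limit $a_\infty$ at this rate. The group $e^{s\mathsf M}$ preserves the limits of $|a|^2$ and $\mathsf L$, so these equal $|a_\infty|^2$ and $\im(a_\infty\bar a_\infty^{\mathsf T})$. The formula for $v$ follows from $v=\tau^{-1/2}\re z$.

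$\bullet$ \emph{The wave fields.} Integrate $w_y=\frac12(p_+-p_-)$ along the hyperbola from $y=-s$, where $w=w_0(-1)$. The errors add up to $O(\ep s\tau^{-1/3}+\ep\tau^{-1/6})$. This gives the formula for $w$, with $\gamma=\frac12(\gamma_--\gamma_+)$ and
\[
W_+(\xi)=w_0(-1)+\frac12\int_1^\xi V_+(\xi')\frac{d\xi'}{\xi'},\qquad
W_-(\eta)=-\frac12\int_\eta^\infty V_-(\eta')\frac{d\eta'}{\eta'}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:kgz}
For the Klein--Gordon--Zakharov system with $d=1$,
\[
\cK=\tfrac12|U_v|^2+\tfrac1{\sqrt2}v^2(\sigma_w\cosh y-\pi_w\sinh y)+\tfrac14v^4\sinh^2y .
\]
The proof above gives $P\to\frac{|a_\infty|^2}{2\sqrt2}(\sinh y,-\cosh y)$, and hence
\[
\beta_1=-\tfrac14(\cosh^2y+\sinh^2y)+\tfrac38\sinh^2y=-\tfrac18(2+\sinh^2y).
\]
The logarithmic phase is therefore present on every ray where $a_\infty\ne0$.
\end{remark}

\end{document}
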